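\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\title[Zero set of semi-invariants over tame algebras]{The zero set of semi-invariants for projective presentations over tame algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\by}{\mathbf{y}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rad}{rad}
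\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\bdim}{\mathbf{dim}}

\newtheorem*{coro}{Corollary}
\newtheorem*{lemm}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{theo}{Theorem}
\newtheorem*{maintheo}{Main Theorem}

\numberwithin{equation}{subsection}

\begin{document}

\begin{abstract}
Over an arbitrary tame algebra, the common zeros of the non-constant semi-invariants on a space of projective presentations form a complete intersection once the multiplicities in the canonical decomposition are large. It suffices that they be at least three and at least the number of simple modules. We compute the codimension and determine when the coordinate ring is free over the ring of semi-invariants.
\end{abstract}

\maketitle

We work over an algebraically closed field $k$ of characteristic $0$. The letter $\Lambda$ stands for a finite dimensional $k$-algebra, and $\Lambda$-modules are finite dimensional unless the context says otherwise. We write $[X,Y]=\dim_k\Hom_\Lambda(X,Y)$.

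\section*{Introduction and the main result}

The common zeros of the non-constant semi-invariants on a space of representations form the most degenerate fibre of the quotient map, and its dimension governs the freeness of modules of covariants. For quivers this set was first studied by Chang and Weyman~\cite{CW}. Riedtmann and Zwara showed that it is a complete intersection for large prehomogeneous dimension vectors~\cite{RZ1,RZ2} and for large dimension vectors of extended Dynkin quivers~\cite{RZ3}. L\H{o}rincz~\cite{Lor} added reducedness in the prehomogeneous case. For algebras with relations, Bobi\'nski~\cite{Bob1,Bob2} obtained the complete intersection property for large dimension vectors of regular modules over tame canonical algebras. These proofs start from a known description of the semi-invariants, such as those in~\cite{Sch,SW} (see also~\cite{Bob3,DL}). Outside the prehomogeneous case they also use a classification of the indecomposable modules.

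It is natural to ask whether tameness alone is responsible for this phenomenon. For module varieties the answer is negative, already for a tilted algebra of type $\widetilde{\mathbb D}_4$ (see~\ref{ex_tilted}). We show that the answer is positive, for every tame algebra, if modules are parameterized by their projective presentations.

Let $P_1$ and $P_0$ be projective $\Lambda$-modules. The group $G=\Aut P_1\times\Aut P_0$ acts linearly on $V=\Hom_\Lambda(P_1,P_0)$. Let $\SI(V)\subset k[V]$ be the ring spanned by the semi-invariants, and let $\calZ(V)$ be the set of common zeros of the non-constant ones. These spaces were studied by Igusa, Orr, Todorov and Weyman~\cite{IOTW} for quivers and by Derksen and Fei~\cite{DF} in general. Their determinantal semi-invariants appear also in~\cite{Gar}.

The class of the presentations in $V$ has a canonical decomposition $m_1h_1+\cdots+m_rh_r$, which records the indecomposable summands of a general element (see~\ref{tame}). Let $\mu$ be the sum of the multiplicities $m_j$ of the non-rigid classes $h_j$. Let $n$ be the number of isomorphism classes of indecomposable summands of $P_0\oplus P_1$; it is at most the number of simple $\Lambda$-modules.

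If $\Lambda$ is tame, each non-rigid $h_j$ gives a one-parameter family of stable modules. This family extends, in general in several ways, to a vector bundle of semi-stable modules on a projective line. We call a point of one of these lines \emph{forked} if the fibre of some extension at this point contains a direct sum of two stable modules (see~\ref{nodal}). Let $\varphi$ be the number of forked points.

\begin{maintheo}
Let $\Lambda$ be a tame algebra and assume that $m_j\geq\max(3,n-r)$ for all $j$.
\begin{enumerate}
\item The ideal of $k[V]$ generated by the non-constant semi-invariants is generated by a regular sequence of $\mu+n-r-\varphi$ semi-invariants. In particular, $\calZ(V)$ is a complete intersection of this codimension.
\item $\SI(V)$ is a polynomial ring in $\mu+n-r$ variables.
\item $k[V]$ is a free $\SI(V)$-module if and only if $\varphi=0$.
\end{enumerate}
\end{maintheo}

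Nothing is assumed about the quiver, the global dimension or the growth of $\Lambda$. The group $G$ is usually not reductive, and this is why (1) can hold while freeness fails; it does so for a skew-gentle algebra with four simple modules (see~\ref{ex_fork}). If all $h_j$ are rigid, the theorem holds over every algebra, with a bound depending on the $h_j$ (see~\ref{rigid}). We do not claim that our bound is optimal, or that the ideal in (1) is radical.

The proof uses no classification of modules. A count of parameters shows that the components of $\calZ(V)$ are controlled by certain modules ``of rank one''. We compare these modules with spaces of sections of bundles on the above projective lines. The difference is measured by an order, which is nodal by a theorem of Drozd~\cite{Dro}. Nodality gives exactly the inequality needed to produce enough conormal vectors.

Section~\ref{sect_pres} collects facts on presentations and proves two codimension estimates. Section~\ref{sect_curves} describes the semi-stable modules. Parts (1) and (2) of Main Theorem are proved in Section~\ref{sect_proof}, and part (3) in Section~\ref{sect_free}. Section~\ref{sect_other} concerns wild algebras and module varieties.

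\section{Preliminaries on presentations and semi-invariants}\label{sect_pres}

Up to the end of Section~\ref{sect_free} we keep the assumptions of Main Theorem. We put $m=\min_jm_j$, with $m=\infty$ if $r=0$.

\subsection{}\label{basic}
Replacing $\Lambda$ by $e\Lambda e$ for a suitable idempotent $e$ changes neither $V$ nor $G$, and preserves tameness. So we assume that every indecomposable projective module is a summand of $P_0\oplus P_1$. Dimension vectors then lie in $\bbZ^n$.

For $p\in V$ put $M_p=\Coker p$ and $N_p=\Ker\nu p$, where $\nu$ is the Nakayama functor. For a module $X$, the map
\[
p_X\colon\Hom_\Lambda(P_0,X)\to\Hom_\Lambda(P_1,X)
\]
has kernel $\Hom_\Lambda(M_p,X)$, and its cokernel is dual to $\Hom_\Lambda(X,N_p)$. Thus the additive function $g(X)=[P_0,X]-[P_1,X]$, which we call the class of $p$, satisfies
\begin{equation}\label{euler}
g(X)=[M_p,X]-[X,N_p].
\end{equation}
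We identify $V^*$ with $\Hom_\Lambda(P_0,\nu P_1)$. The conormal space of the orbit $Gp$ at $p$ is then $\Hom_\Lambda(M_p,N_p)$ (see~\cite[Section~2]{DF}).

Every module $X$ defines a character $(a_1,a_0)\mapsto\det(a_0)_X/\det(a_1)_X$ of $G$, which depends only on $\bdim X$. This gives an injective homomorphism $d\mapsto\chi_d$ from $\bbZ^n$ to the character group. If $g(X)=0$, then $c_X(p)=\det p_X$ is a semi-invariant of weight $\chi_{\bdim X}$, defined up to a scalar, as in~\cite{Sch}. It is multiplicative on exact sequences of such modules, and $c_X(0)=0$ if $X\neq0$. All semi-invariants are homogeneous, and their irreducible factors are semi-invariants since $G$ is connected.

\subsection{}\label{tame}
We recall three results.

By~\cite[Theorem~4.4]{DF} there are spaces of presentations $V_1,\ldots,V_r$, with distinct classes $h_1,\ldots,h_r$ and with indecomposable general elements, such that a general $q\in V$ is the direct sum of $m_j$ general elements of $V_j$, $1\leq j\leq r$, and of the identity map of the largest common summand of $P_1$ and $P_0$. Moreover, for $i\neq j$,
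\begin{equation}\label{compat}
[M_{q'},N_{q''}]=0\qquad\text{for general }(q',q'')\in V_i\times V_j.
\end{equation}
The class $h_j$ is rigid if $V_j$ has an open orbit. The rigid $h_j$ are linearly independent~\cite[Theorem~5.1]{AIR}. We number the classes so that the non-rigid ones are $h_1,\ldots,h_t$. Then $\mu=m_1+\cdots+m_t$.

Since $\Lambda$ is tame, \eqref{compat} holds also for $i=j$, and for $i\leq t$ the cokernel $X$ of a general element of $V_i$ satisfies $\End_\Lambda X=k$ and $\tau X\simeq X$. This consequence of~\cite[Theorem~D]{CB1} is due to Geiss, Labardini-Fragoso and Schr\"oer~\cite{GLS}; see also~\cite[Section~3.3]{PY}.

Finally, by~\cite{CB2}, almost all indecomposable modules of a given dimension have the form $E\otimes_RR/(z-\lambda)^a$, where $E$ runs through finitely many $\Lambda$-$R$-bimodules, each free of finite rank over a finitely generated localization $R$ of $k[z]$. The functors $E\otimes_R-$ preserve indecomposability and reflect isomorphism classes.

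It follows that for $i\leq t$ the cokernels of general elements of $V_i$ are the fibres $X_x$, $x\in U_i$, of one such bimodule $E_i$, where $U_i$ is open in the affine line. The modules $X_x$ are pairwise non-isomorphic. After shrinking $U_i$, the presentation $q'\in V_i$ of $X_x$ satisfies $M_{q'}\simeq N_{q'}\simeq X_x$.

\subsection{}\label{classes}
Let $\calF$ be the class of modules $X$ with $[M_q,X]=0$ for general $q\in V$. Let $\calT$ be the class of those with $[X,N_q]=0$ for general $q$, and put $\calW=\calT\cap\calF$. Classes of this kind are studied in~\cite{AI}. Both $\calF$ and $\calT$ are closed under extensions, $\calF$ is closed under submodules, and $\calT$ under quotients.

The category $\calW$ consists of the modules with $g(X)=0$ and $c_X\neq0$, and it is closed under kernels and cokernels. We call its objects \emph{semi-stable} and its simple objects \emph{stable}. The multiplicity of a stable module $S$ in $X\in\calW$ is denoted by $(X:S)$.

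If $X\in\calF$, then by~\eqref{euler} we have $h_j(X)\leq0$ for all $j$, with equality for all $j$ exactly when $X\in\calW$. Moreover,
\begin{equation}\label{rank}
-h_i(X)=[X,X_x]\qquad\text{for $i\leq t$ and general }x\in U_i.
\end{equation}
The opposite inequalities hold on $\calT$.

Every module $X$ has a largest submodule $X_\calT$ lying in $\calT$. By~\eqref{compat}, $M_q\in\calT$ for general $q$, so all maps $M_q\to X$ land in $X_\calT$. For the same reason $X/X_\calT$ lies in $\calF$, and it has no non-zero submodule in $\calW$. We deduce
\begin{equation}\label{gap}
X\notin\calF\ \Rightarrow\ g(X_\calT)\geq m,\qquad X\notin\calT\ \Rightarrow\ g(X/X_\calT)\leq-m.
\end{equation}
We put $K_p=M_p/(M_p)_\calT$. The condition $K_p=0$ is open in $V$.

By~\eqref{compat} we may shrink the $U_i$ so that all $X_x$ are semi-stable. They are then stable. Indeed, let $0\neq S\subset X_x$ with $S\in\calW$. Formula~\eqref{euler} for the presentation of $X_x$ gives $[X_x,S]=[S,X_x]\neq0$. Since $\End_\Lambda X_x=k$, this forces $S=X_x$.

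\subsection{}\label{count}
Our first estimate is an incidence count of the kind used in~\cite{CB3,RZ1}, combined with tameness.

\begin{lemm}
The points $p$ such that $M_p$ has a quotient $K$ with $g(K)\leq-a$ lie in a closed subset of codimension at least $a$. The sets $\{p\mid M_p\notin\calT\}$ and $\{p\mid N_p\notin\calF\}$ have codimension at least $m$.
\end{lemm}

\begin{proof}
The modules $K$ in question have bounded dimension. By tameness they are covered by finitely many families $K(\lambda)$, $\lambda\in U$, such that every $K(\lambda)$ is a direct sum of at least $\dim U$ non-zero modules. For one such family consider the triples $(\lambda,\alpha,p)$ with $\alpha\colon P_0\to K(\lambda)$ surjective and $\alpha p=0$. They form a variety of dimension at most
\[
\dim U+[P_0,K]+\dim V-[P_1,K]=\dim U+\dim V+g(K).
\]
The group $\Aut K(\lambda)$ acts freely on the maps $\alpha$, so the non-empty fibres of the projection to $V$ have dimension at least $\dim U$. This proves the first claim. The second follows from~\eqref{gap}, the first claim, and its analogue for the opposite algebra.
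\end{proof}

\subsection{}\label{conormal}
The second estimate exhibits conormal vectors.

\begin{lemm}
Let $p$ be a smooth point of an irreducible closed subset $W\subset V$. Let $\Sigma$ be a finite set of pairwise non-isomorphic stable modules, and let $K_p\subset\widetilde K$ be an embedding of modules. Assume that for $Y=\widetilde K$ and for all $Y\in\Sigma$ the function $p'\mapsto[M_{p'},Y]$ on $W$ attains its minimum at $p$. Put $e_S=[M_p,S]=[S,N_p]$. Then
\[
\codim W\geq[\widetilde K,N_p]-[\widetilde K/K_p,N_p]+\sum_{S\in\Sigma}e_S\,(e_S-[K_p,S]).
\]
If $K_p=0$ and all $e_S$ equal $1$, then the differentials of the $c_S$, $S\in\Sigma$, are linearly independent at $p$.
\end{lemm}

\begin{proof}
For $Y$ as above the rank of $p'_Y$ is constant on $W$ near $p$. Hence every $v\in T_pW$ satisfies $v_Y(\Ker p_Y)\subset\operatorname{Im}p_Y$. In other words, all compositions $M_p\to Y\to N_p$ are conormal to $W$.

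The compositions $M_p\to K_p\subset\widetilde K\to N_p$ form a space of dimension $[\widetilde K,N_p]-[\widetilde K/K_p,N_p]$, and they vanish on $M'=(M_p)_\calT$. Choose a complement $D_S$ of $\Hom_\Lambda(K_p,S)$ in $\Hom_\Lambda(M_p,S)$. The image of the evaluation map $M'\to\bigoplus_SS\otimes D_S^*$ lies in $\calT\cap\calF=\calW$. No non-zero element of $D_S$ vanishes on $M'$, and the target is semisimple in $\calW$, so this map is onto. Therefore composition embeds $\bigoplus_S\Hom_\Lambda(S,N_p)\otimes D_S$ into $\Hom_\Lambda(M',N_p)$, and the inequality follows.

If $e_S=1$, then $p_S$ has corank one. So the differential of $c_S$ at $p$ is a non-zero multiple of the composition of non-zero maps $M_p\to S\to N_p$. This gives the last claim.
\end{proof}

\subsection{}\label{prime}
The two estimates give the basic properties of the $c_S$.

\begin{coro}
The polynomials $c_S$, for pairwise non-isomorphic stable modules $S$, are irreducible and pairwise non-proportional. Any two of them generate a radical ideal.
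\end{coro}

\begin{proof}
Let $W$ be an irreducible closed subset of codimension at most $2$ and let $p\in W$ be general. Since $m\geq3$, Lemma~\ref{count} gives $K_p=0$. Lemma~\ref{conormal} with $\widetilde K=0$ then gives $\sum e_S^2\leq\codim W$. So at most one $c_S$ vanishes on a given prime divisor, and it does so with multiplicity one. Likewise $(c_S,c_{S'})$ defines a generically reduced complete intersection, hence is radical.

If $K_p=0$ and $c_S(p)=0$, then $M_p$ maps onto $S$. So the irreducible variety of pairs $(\alpha,p)$, with $\alpha\colon P_0\to S$ surjective and $\alpha p=0$, has dense image in the zero set of $c_S$.
\end{proof}

\section{Curves of semi-stable modules}\label{sect_curves}

\subsection{}\label{bundles}
For $i\leq t$ let $C_i\supset U_i$ be the projective line, and let $Q_i$ be the generic fibre of $E_i$, a module over $\Lambda\otimes k(C_i)$. Let $C$ be the disjoint union of the $C_i$. We consider $\Lambda$-stable vector bundles $\calX$ on $C$ with generic fibres $Q_i$. We denote by $\calX_x$ the fibre at $x$, by $\widehat\calX_x$ the completed stalk, and by $\calX|_D$ the module $\calX/\calX(-D)$, for an effective divisor $D$.

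The completed stalks are $\Lambda$-stable $\widehat\calO_x$-lattices in the completion $\widehat Q_x$ of $Q_i$. Such a lattice is \emph{admissible} if its fibre is semi-stable, and $\calX$ is admissible if all $\widehat\calX_x$ are.

\begin{lemm}
Admissible bundles exist. If an admissible lattice at $x$ has a stable fibre, then it is the only admissible lattice at $x$, up to a power of a uniformizer.
\end{lemm}

\begin{proof}
We use Langton's elementary modifications~\cite{Lan}. For general $q$, the determinant of $q_\calX$ on $C_i$ is a non-zero section of a line bundle of degree
\[
\deg\Hom_\Lambda(P_1,\calX)-\deg\Hom_\Lambda(P_0,\calX).
\]
Choose $\calX$ so that this non-negative number is minimal. Suppose $F=\calX_x\notin\calW$. Since $g(F)=0$, we have $F\notin\calF$, so $g(F_\calT)>0$ by~\eqref{gap}. Replacing $\calX$ by the kernel of $\calX\to F/F_\calT$ lowers the degree by $g(F_\calT)$, a contradiction.

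Let $L$ and $L'$ be admissible lattices, the first with a stable fibre. Rescale so that $L'\subset L$ and the induced map of fibres is non-zero. This map is then onto, so $L'=L$.
\end{proof}

\subsection{}\label{forms}
The determinants on an admissible bundle $\calX$ play the role of characteristic polynomials.

\begin{lemm}
The determinant of $p_\calX$ on $C_i$ is a binary form $f_i(p)$ of degree $m_i$, independent of $\calX$ up to a constant factor. For general $q$, its zeros are the $m_i$ points $x\in U_i$ such that $X_x$ is a summand of $M_q$. If $H^1(\calX)=0$, then $H^0(C_i,\calX)\in\calF$ and $h_j(H^0(C_i,\calX))=-\delta_{ij}$.
\end{lemm}

\begin{proof}
Let $q'\in V_j$ be general. The section $\det q'_\calX$ on $C_i$ vanishes at $y$ if and only if $[M_{q'},\calX_y]\neq0$. This does not happen at the finitely many points outside $U_i$. On $U_i$ it happens only if $j=i$ and $M_{q'}\simeq X_y$. In that case the zero is simple, because $\calX|_{2y}$ is a non-split self-extension of $X_y$ and so $[X_y,\calX|_{2y}]=1$. Thus $\det q'_\calX$ has degree $\delta_{ij}$ on $C_i$.

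This gives the degree and the zeros of $f_i(q)$ and, by Riemann--Roch, the last formula. The module $H^0(C_i,\calX)$ lies in $\calF$ as it embeds into a sum of fibres. A change of $\calX$ multiplies $f_i$ by a rational function on $C_i$ which does not depend on $p$. The description of the zeros shows that this function is constant.
\end{proof}

In particular, $h_1,\ldots,h_r$ are linearly independent. The value of $f_i$ at $x$ is $c_{\calX_x}=\prod_Sc_S^{(\calX_x:S)}$. So the stable factors of $\calX_x$ do not depend on $\calX$, by Corollary~\ref{prime}. Also, fibres at distinct points of $C$ are non-isomorphic.

Let $B_1\subset C$ be the finite set of points whose fibre is not stable. Let $B_0$ consist of $B_1$ and of the points whose fibre is a stable factor of a fibre over $B_1$. Let $\Sigma_1$ be the set of isomorphism classes of stable modules which are not fibres, and put
\[
\Sigma_0=\Sigma_1\cup\{\calX_x\mid x\in B_0\setminus B_1\}.
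\]
The fibres over $B_0$ have all their stable factors in $\Sigma_0$. The stable modules outside $\Sigma_0$ are the fibres outside $B_0$, and each of them is a factor of no other fibre.

\subsection{}\label{weights}
Let $\Gamma$ be the quotient of $K_0(\calW)\otimes\bbQ$ obtained by identifying, for each $i$, the classes of all fibres over $C_i$.

\begin{lemm}
The map $\bdim\colon\Gamma\to\bbQ^n$ is injective. The set $\Sigma_1$ is finite, and $\#\Sigma_1+t-\#B_1\leq n-r$.
\end{lemm}

\begin{proof}
Suppose $\sum a_S\bdim S=0$, a finite sum with integer coefficients. Then $\prod c_S^{a_S}$ is an invariant rational function on $V$, and the same expression defines an invariant rational function on each $V_j$. On $V_j$ it is constant for $j>t$. For $j\leq t$ it is a rational function of $x\in C_j$, with divisor $\sum n_xx$ of degree $0$. Determinants are multiplicative on direct sums of presentations. So Lemma~\ref{forms} shows that $\prod c_S^{a_S}$ and $\prod_{x\in C}c_{\calX_x}^{n_x}$ are proportional on general elements of $V$. By Corollary~\ref{prime}, $\sum a_SS=\sum n_x\calX_x$ in $K_0(\calW)$, and this element vanishes in $\Gamma$.

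The image of $\Gamma$ is annihilated by $h_1,\ldots,h_r$, so $\dim\Gamma\leq n-r$. On the other hand, $\Gamma$ has a presentation with one generator for each element of $\Sigma_1$ and each line $C_i$, and with one relation for each point of $B_1$.
\end{proof}

\subsection{}\label{nodal}
Let $B\supset B_0$ be a finite subset of $C$ meeting every $C_i$, and let $q\in V$ be such that no $f_i(q)$ vanishes on $B$. Let $\Lambda_q$ be the universal localization of $\Lambda$ at $q$. It is a finitely generated algebra. Its modules form the full subcategory of those $\Lambda$-modules $X$ for which $q_X$ is bijective. Its finite dimensional simple modules are stable.

The algebra $\Lambda_q$ acts on every admissible lattice at a point of $B$. Let $A$ be the closure of its image in $\prod_{x\in B}\End_{\widehat\calO_x}(\widehat\calX_x)$. An $\widehat\calO_x$-lattice at $x\in B$ is admissible if and only if it is $A$-stable.

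We use the following theorem of Drozd~\cite{Dro} (see also~\cite[Section~3.1]{BD}). If the category of finite length modules over an order $A$ over $k[[z]]$, in a semisimple algebra, is not wild, then $A$ is \emph{nodal}. This means that there is a hereditary overorder $H\supset A$ with $\rad H=\rad A$, such that $H\otimes_AS$ has length at most $2$ over $A$ for every simple $A$-module $S$.

\begin{prop}
The algebra $A$ is open in $\prod_{x\in B}\End_{\widehat\calO_x}(\widehat\calX_x)$, and it is a nodal order.
\end{prop}

\begin{proof}
Let $C'\subset C$ be the affine curve on which the $f_i(q)$ do not vanish. Let $R$ be the image of $\Lambda_q$ in the algebra of endomorphisms of the bundle $\calX$ over $C'$. Almost all fibres are simple, pairwise non-isomorphic $R$-modules. By Burnside's theorem the image of $R$ spans $\End_{k(C_i)}Q_i$ over $k(C_i)$. Hence $R$ is semiprime and its centre $Z$ lies in $\calO(C')$. Being finitely generated of Gelfand--Kirillov dimension one, $R$ is a finite module over $Z$, and $Z$ is a finitely generated algebra~\cite{SSW}.

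Over each closed point of $\Spec Z$ there are finitely many simple $R$-modules, and over almost every point there is exactly one. So the dominant map $C'\to\Spec Z$ has finite fibres and is generically injective. It is therefore birational. Consequently $R$ is a $Z$-order in $\prod_i\End_{k(C_i)}Q_i$. It then contains a full lattice over the normalization of $Z$, and the spectrum of this normalization contains $C'$ as an open subset. Hence $A$ is open. In particular, $A$ is an order over $k[[z]]$, where $z$ is a tuple of high powers of uniformizers.

The algebra $\Lambda_q$ maps onto every quotient of $A$ by an open ideal. So restriction of scalars is a full exact embedding of the finite length $A$-modules into the $\Lambda$-modules. As $\Lambda$ is not wild, Drozd's theorem applies.
\end{proof}

We spell out what this means. Write $H=\prod_{x\in B}H_x$ and $J=\rad H=\rad A$. The $H_x$-lattices in $\widehat Q_x$ form a chain $\cdots\supset L\supset JL\supset\cdots$. The fibre of each of them contains every simple $H_x$-module exactly once as a composition factor~\cite[\S39]{Rei}. The simple $H$-modules $T$ are semisimple over $A$, and the length condition reads
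\[
\sum_T(T:S)\cdot\operatorname{length}_AT\leq2\qquad\text{for every stable }S.
\]
Thus there are two possibilities for $T$:
\begin{itemize}
\item $T$ is a stable module, and at most two simple $H$-modules are isomorphic to it over $\Lambda$;
\item $T$ is a sum $S\oplus S'$ of non-isomorphic stable modules, which occur in no other simple $H$-module.
\end{itemize}
In the second case, if $T$ is an $H_x$-module, we call $\{S,S'\}$ a \emph{fork} at $x$.

If $L$ is an open $A$-submodule of a lattice in $\bigoplus_{x\in B}\widehat Q_x$, or in one $\widehat Q_x$, then
\begin{equation}\label{sandwich}
JHL=JL\subset L\subset HL.
\end{equation}
This has two consequences. First, an admissible lattice lies between consecutive members of the chain, so there are finitely many up to scaling. Together with Lemma~\ref{bundles}, this shows that there are finitely many admissible bundles up to tensoring with line bundles.

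Second, a quotient of an admissible lattice which is semisimple over $A$ is a subquotient of a simple $H$-module. So $\{S,S'\}$ is a fork at $x$ if and only if $S\oplus S'$ embeds into the fibre at $x$ of some admissible bundle. Hence forks do not depend on $B$ and $q$, and the forked points of the introduction are the points carrying a fork. They lie in $B_1$. Distinct forks are disjoint subsets of $\Sigma_1$. The members of a fork at $x$ occur once in $\calX_x$ and in no other fibre.

\subsection{}\label{four}
Put $w_x=2$ if $x$ is forked, and $w_x=1$ otherwise.

\begin{lemm}
For each $i\leq t$ we have $\sum_{x\in B_1\cap C_i}w_x\leq4$.
\end{lemm}

\begin{proof}
We work on $C_i$ and denote the sum by $\sigma$. Choose an admissible bundle $\calX$ such that, for each $x\in B_1$, the lattice $\widehat\calX_x$ is $H_x$-stable and its top has length $w_x$ over $A$. The stable summands of these tops give surjections $\rho_a\colon\calX\to S_a$, $1\leq a\leq\sigma$. After a twist, $\calX(-B_1)$ is globally generated.

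For a tuple $\ell=(\ell_1,\ldots,\ell_\sigma)$ of distinct lines in $k^2$, let $\calE_\ell$ be the kernel of
\[
\calX\otimes k^2\to\bigoplus_aS_a\otimes k^2/\ell_a.
\]
These bundles are globally generated. The modules $Y_\ell=H^0(\calE_\ell)$ form an algebraic family in $\calF$ with $h_i(Y_\ell)=-2$. By~\eqref{rank}, the two coordinate projections are a basis of $\Hom_\Lambda(Y_\ell,Q_i)$ over $k(C_i)$. So a homomorphism $Y_\ell\to Y_{\ell'}$ is given by a $2\times2$ matrix $\gamma$ of rational functions with $\gamma\calE_\ell\subset\calE_{\ell'}$.

The matrix $\gamma$ is clearly regular outside $B_1$. If $x\in B_1$ is not forked, then $J\widehat\calX_x$ contains a vector $v$ with non-zero image in $\calX_x$. As $v\otimes k^2$ lies in the completed stalk of $\calE_\ell$, the matrix $\gamma$ is regular at $x$. If $x$ is forked, with maps $\rho_a$ and $\rho_b$, take $v$ with $\rho_a(v)\neq0=\rho_b(v)$. The same argument shows that $\gamma$ is regular on $\ell_a$. By symmetry it is regular on $\ell_b$, hence regular at $x$.

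Thus $\gamma$ is constant, and $\gamma\ell_a\subset\ell'_a$ for all $a$. If $\sigma\geq5$, fixing three of the lines yields a family of pairwise non-isomorphic indecomposable modules with at least two parameters. This contradicts tameness.
\end{proof}

\subsection{}\label{extension}
Maps from spaces of sections to semi-stable modules are of a local nature.

\begin{lemm}
Let $\calX$ be admissible with $H^1(\calX)=0$, and let $Y\in\calW$. Every homomorphism $H^0(\calX)\to Y$ factors through the evaluation map $H^0(\calX)\to\calX|_D$, for some effective divisor $D$. For given $D$ the factorization is unique.
\end{lemm}

\begin{proof}
We may work on one line $C_i$. For general $x\in U_i$ we have $[X_x,Y]=0=[Y,X_x]$. Since $\tau X_x\simeq X_x$, also $\Ext^1_\Lambda(X_x,Y)=0$. The module $L=H^0(C_i\setminus\{x\},\calX)$ is the union of the modules $H^0(\calX(jx))$, $j\geq0$, and their consecutive quotients are isomorphic to $X_x$. Hence the restriction map
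\[
\Hom_\Lambda(L,Y)\to\Hom_\Lambda(H^0(\calX),Y)
\]
is bijective. In particular, $\Hom_\Lambda(L,Y)$ is a finite dimensional module over $\calO(C_i\setminus\{x\})$, so it is killed by a non-zero function. The zero divisor of this function serves as $D$. For uniqueness, take $x$ outside $D$ and note that $L\to\calX|_D$ is onto.
\end{proof}

\subsection{}\label{rankone}
We can now describe the modules of rank one.

\begin{prop}
Let $K\in\calF$ have no non-zero submodule in $\calW$. Assume that $h_j(K)=-1$ for $j\leq t$ and $h_j(K)=0$ for $j>t$. Then there exist an admissible bundle $\calY$ with $H^1(\calY)=0$, an embedding $K\subset\widetilde K=H^0(\calY)$, and simple $H_x$-modules $T_x$, $x\in B_0$, for a suitable choice of $B$ and $q$, with the following property. The module $\widetilde K/K$ is semi-stable, all its stable factors lie in $\Sigma_0$, and
\[
[K,S]+(\widetilde K/K:S)\leq b_S:=\sum_{x\in B_0}(T_x:S)\qquad\text{for }S\in\Sigma_0.
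\]
\end{prop}

\begin{proof}
By~\eqref{rank} there is a non-zero map $K\to Q_i$ for each $i\leq t$. The image $K'$ of $K$ in $\bigoplus_iQ_i$ embeds into a sum of modules $X_x$. So $K'\in\calF$, and $h_i(K')\leq-1$ for $i\leq t$. The kernel of $K\to K'$ lies in $\calF$, and all $h_j$ are non-negative on it. It is therefore semi-stable, hence zero.

Choose an admissible $\calX$ with $H^1(\calX)=0$ and $K\subset H^0(\calX)$, and put $Y=H^0(\calX)/K$. By Lemma~\ref{forms}, all $h_j$ vanish on $Y$. For general $q'\in V_j$, the space $\Hom_\Lambda(H^0(\calX),N_{q'})$ is zero if $j>t$. If $j\leq t$, it is spanned by the evaluation at a general point of $C_j$, which does not vanish on $K$. Thus $Y\in\calT$, and so $Y\in\calW$.

For $S\in\Sigma_0$ and $\xi\colon K\to S$, the push-out along $\xi$ gives an exact sequence $0\to S\to Y_\xi\to Y\to0$ in $\calW$ and a map $H^0(\calX)\to Y_\xi$. Let $\xi$ run through bases of the spaces $\Hom_\Lambda(K,S)$. By Lemma~\ref{extension}, for large $B$ these finitely many maps and the projection to $Y$ extend, compatibly, to continuous maps defined on $\widehat\calX=\bigoplus_{x\in B}\widehat\calX_x$. Take $q$ general, so that it is also invertible on $Y$ and on all $S\in\Sigma_0$.

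The kernel $\widehat K$ of $\widehat\calX\to Y$ is an open $A$-submodule, and
\begin{equation}\label{completion}
H^0(\calX)/K\simeq\widehat\calX/\widehat K.
\end{equation}
Each $\xi$ extends to a continuous $\Lambda_q$-linear map $\widehat K\to S$, which kills $J\widehat K$. Hence
\begin{equation}\label{top}
[K,S]\leq(\widehat K/J\widehat K:S).
\end{equation}

Let $\calY$ be the admissible bundle which agrees with $\calX$ outside $B$ and has completion $H\widehat K$ along $B$. Since $H^1(\calX)=0$, the isomorphism~\eqref{completion} remains valid if $\calX$ is twisted by an effective divisor supported on $B$. So we may assume $\calY\subset\calX$. Then $H^0(\calX)\to\calX/\calY$ is onto by~\eqref{completion}. It follows that $H^1(\calY)=0$ and $\widetilde K/K\simeq H\widehat K/\widehat K$. By~\eqref{sandwich} we obtain an exact sequence
\[
0\to\widehat K/J\widehat K\to\bigoplus_{x\in B}T_x\to\widetilde K/K\to0,
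\]
where $T_x$ is a simple $H_x$-module. The first term has a non-zero projection to each $T_x$. For $x\notin B_0$ the module $T_x$ is stable, lies outside $\Sigma_0$, and occurs only once in the middle term. So it is contained in the first term. The sequence and~\eqref{top} now give all the assertions.
\end{proof}

\section{Proof of the main result}\label{sect_proof}

\subsection{}\label{generators}
We first list the candidate generators. By Lemma~\ref{four}, $\sum_{x\in B_1\cap C_i}w_x\leq m_i+1$. By Hermite interpolation, the linear forms on the space of binary forms of degree $m_i$ have a basis consisting of
\begin{enumerate}
\item[(a)] the values at the points of $B_1\cap C_i$,
\item[(b)] the first derivatives, in local trivializations, at the forked points of $C_i$,
\item[(c)] the values at some further points of $C_i$.
\end{enumerate}
Composing these linear forms with $f_i$ we obtain semi-invariants.

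Let $\by$ be the list of the $c_S$, $S\in\Sigma_1$, and of the semi-invariants of types (b) and (c) for all $i$. By Lemma~\ref{weights} its length satisfies
\begin{equation}\label{length}
\#\by=\mu+t+\#\Sigma_1-\#B_1\leq\mu+n-r\leq\mu+m.
\end{equation}
Let $\by'$ be obtained from $\by$ by omitting the $\varphi$ terms of type (b). Let $\by''$ be obtained from $\by$ by replacing, for every fork $\{S,S'\}$, the two terms $c_S$ and $c_{S'}$ by their product.

\begin{lemm}
All coefficients of all $f_i$ lie in $k[\by'']$. All $c_S$ with $S$ stable lie in $k[\by]$. The lists $\by$ and $\by'$ generate the same ideal of $k[V]$.
\end{lemm}

\begin{proof}
For the first claim we need only consider the values $c_{\calX_x}$ with $x\in B_1\cap C_i$. The members of a fork occur in $\calX_x$ with equal multiplicities. Any other stable factor either lies in $\Sigma_1$ or is a fibre over a line on which $\calX$ has smaller rank. So the first claim follows by induction on the rank, and it implies the second.

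Let $\{S,S'\}$ be a fork at $x\in C_i$, and choose $\calX$ with $S\oplus S'\subset\calX_x$. If $c_S(p)=c_{S'}(p)=0$, then $p_{\calX_x}$ has corank at least $2$, so $f_i(p)$ vanishes at $x$ to order at least $2$. By Corollary~\ref{prime}, the derivative of $f_i$ at $x$ lies in the ideal $(c_S,c_{S'})$.
\end{proof}

\subsection{}\label{regular}
The following is the central estimate.

\begin{prop}
Both $\by'$ and $\by''$ are regular sequences in $k[V]$.
\end{prop}

\begin{proof}
Let $W$ be a component of the zero set of one of the two lists. Suppose that $\codim W$ is smaller than the length of that list. Let $p\in W$ be general and write $K=K_p$.

By Lemma~\ref{generators}, $f_i(p)=0$ for all $i\leq t$. So there are non-zero maps $M_p\to X_x$ for all $x\in U_i$. If such maps are non-zero on $(M_p)_\calT$ for distinct points $x_1,\ldots,x_l$, then $(M_p)_\calT$ maps onto $X_{x_1}\oplus\cdots\oplus X_{x_l}$. This bounds $l$, so $[K,X_x]\neq0$ for almost all $x$. By~\eqref{rank}, $h_i(K)\leq-1$ for $i\leq t$.

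On the other hand, $\codim W<\mu+m$ by~\eqref{length}. So Lemma~\ref{count} gives $\sum_jm_jh_j(K)>-\mu-m$. It follows that $h_j(K)=-1$ for $j\leq t$ and $h_j(K)=0$ for $j>t$.

Take $\widetilde K$, $T_x$ and $b_S$ from Proposition~\ref{rankone}. We have $\dim\widetilde K\leq\dim P_0+\sum_{x\in B_0}\dim\calX_x$, and there are finitely many admissible bundles up to twists. So $\widetilde K$ belongs to a finite list of modules which does not depend on $p$. Since $p$ is general, Lemma~\ref{conormal} applies to $\widetilde K$ and $\Sigma_0$.

The module $M_p$ has a non-zero map to each of the $t$ summands $H^0(C_i,\calY)$ of $\widetilde K$, and $g(\widetilde K)=-\mu$. Hence $[\widetilde K,N_p]\geq\mu+t$ by~\eqref{euler}. Moreover, $[\widetilde K/K,N_p]\leq\sum_S(\widetilde K/K:S)\,e_S$. We arrive at
\begin{equation}\label{main}
\codim W\geq\mu+t+\sum_{S\in\Sigma_0}e_S(e_S-b_S).
\end{equation}
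Nodality gives $b_S\leq2$. Therefore
\begin{equation}\label{elementary}
e_S(e_S-b_S)-(1-b_S)=(e_S-1)(e_S+1-b_S)\geq0\quad\text{if }e_S\geq1.
\end{equation}

For the list $\by'$ we have $e_S\geq1$ for all $S\in\Sigma_0$, by Lemma~\ref{generators}. Also $\sum_Sb_S\leq\sum_{x\in B_0}w_x=\#B_0+\varphi$. Since $\#\Sigma_0-\#B_0=\#\Sigma_1-\#B_1$, inequalities~\eqref{main} and~\eqref{elementary} give
\[
\codim W\geq\mu+t+\#\Sigma_1-\#B_1-\varphi=\#\by',
\]
a contradiction.

For the list $\by''$ we have $e_S\geq1$ if $S$ belongs to no fork. For a fork $\{S,S'\}$, at least one of $e_S$ and $e_{S'}$ is positive, and $b_S=b_{S'}\leq1$. So the two corresponding terms of~\eqref{main} add up to at least $1-b_S$. Let us count each fork as a single element of $\Sigma_0$. The numbers $b_S$ then add up to $\#B_0$. If $\psi$ denotes the number of forks, we get
\[
\codim W\geq\mu+t+(\#\Sigma_0-\psi)-\#B_0=\#\by'',
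\]
again a contradiction.
\end{proof}

\subsection{}\label{divisors}
It remains to show that $\by$ generates $\SI(V)$. We first do so birationally.

\begin{lemm}
Every irreducible semi-invariant $F$ is a quotient of an element of $k[\by]$ by a product of polynomials $c_S$ with $S$ stable.
\end{lemm}

\begin{proof}
We may assume that $F$ is not proportional to any $c_S$. Let $W$ be its zero set and let $p\in W$ be general. Then $M_p\in\calT$ and $N_p\in\calF$ by Lemma~\ref{count}, and $c_S(p)\neq0$ for $S\in\Sigma_0$.

Let $\bbP=\prod_{i\leq t}\bbP^{m_i}$ be the space of effective divisors on $C$ of degree $m_i$ on $C_i$. The forms $f_i$ define a dominant $G$-invariant rational map $\pi\colon V\dashrightarrow\bbP$. Let $\bbP^\circ\subset\bbP$ consist of the divisors supported on $C^\circ=\bigcup_iU_i\setminus B_0$. Every value of $f_i$ is a product of polynomials $c_S$, so $\Delta=\pi(p)$ is defined and lies in $\bbP^\circ$.

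For fixed $x\in C^\circ$, the points $p'$ with $K_{p'}=0$ and $[M_{p'},X_x]\geq2$ form a set of codimension at least $4$, by Lemma~\ref{conormal}. The union over all $x$ has codimension at least $3$. Hence $[M_p,X_x]\leq1$ for all $x\in C^\circ$.

Since $M_p\in\calT$, it has a largest semi-stable quotient $\overline M$, and every map from $M_p$ to a module in $\calF$ factors through $\overline M$. The top of $\overline M$ in $\calW$ is the sum of the $X_x$ with $x$ in the support of $\Delta$. By the Auslander--Reiten formula and $\tau X_x\simeq X_x$, the module $X_x$ has no extensions with other stable modules, and $\Ext^1_\Lambda(X_x,X_x)=k$. Therefore $\overline M\simeq\calX|_{\Delta'}$ for some divisor $\Delta'$. For large $a$, the number $[M_p,\calX|_{ax}]$ equals the multiplicity of $x$ in $\Delta'$. It also equals the order of vanishing of $\det p_\calX$ at $x$. So $\Delta'=\Delta$, and
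\begin{equation}\label{orbit}
\codim Gp=[M_p,N_p]=[\overline M,N_p]=[M_p,\overline M]=[\overline M,\overline M]=\mu.
\end{equation}

Let $I$ be the variety of triples $(D,\alpha,p')$ with $D\in\bbP^\circ$, $\alpha\colon P_0\to\calX|_D$ surjective, and $\alpha p'=0$. It is a vector bundle over an open subset of a vector bundle over $\bbP^\circ$. For such a triple the forms $f_i(p')$ vanish on $D$, so $\pi(p')=D$ whenever $\pi(p')$ is defined. We have just seen that $p$ lies in the image of $I$. As $I\to\bbP^\circ$ is smooth, $\pi$ is a submersion at $p$.

Together with~\eqref{orbit}, this shows that the closure of $\pi(W)$ is an irreducible hypersurface of $\bbP$. (For $t=0$ the orbit $Gp$ would be open, so no such $F$ exists.) Let $\Phi$ be the equation of this hypersurface. Its preimage in $I$ is irreducible and maps into the zero set of $\Phi(f_1,\ldots,f_t)$, so the closure of its image in $V$ is $W$. Thus $W$ is determined by $\Phi$.

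Consequently every irreducible factor of $\Phi(f_1,\ldots,f_t)$ other than $F$ is some $c_S$. The factor $F$ occurs once, since $\pi$ is a submersion at $p$. Finally, $\Phi(f_1,\ldots,f_t)\in k[\by]$ by Lemma~\ref{generators}.
\end{proof}

\subsection{}\label{polynomial}
The regularity of $\by''$ removes the denominators.

\begin{prop}
The terms of $\by$ are algebraically independent and generate $\SI(V)$.
\end{prop}

\begin{proof}
We regard lists of polynomials as maps to affine spaces. Let $W$ be either $V$ or the zero set of one $c_S$. We claim that the closure of $\by(W)$ has codimension at most $\codim W$. The corresponding statement for $\by''$ holds, since this map is flat by Proposition~\ref{regular}.

From each fork choose a member whose semi-invariant does not vanish identically on $W$, and call these semi-invariants $u_1,\ldots,u_\psi$. Where they are non-zero, $\by$ and $(\by'',u_1,\ldots,u_\psi)$ differ by a change of coordinates.

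For a fork $\{S,S'\}$, the function $X\mapsto(X:S)-(X:S')$ vanishes on all fibres. So it defines a linear form on $\Gamma$, which kills the weights of all terms of $\by''$. By Lemma~\ref{weights}, the weights of $u_1,\ldots,u_\psi$ are therefore linearly independent modulo those of $\by''$. Hence some subtorus of $G$ fixes $\by''$ and rescales $u_1,\ldots,u_\psi$ arbitrarily. Since $W$ is $G$-stable, the claim follows.

For $W=V$ the claim gives algebraic independence. Now let $F$ be an irreducible semi-invariant. By Lemma~\ref{divisors}, $F=a(\by)/b(\by)$ with coprime polynomials $a$ and $b$, where $b(\by)$ divides a product of polynomials $c_S$. If $b$ is not constant, then $b(\by)$ vanishes on the zero set $W$ of some $c_S$, and so does $a(\by)=Fb(\by)$. Then $\by(W)$ lies in a subset of codimension $2$, contrary to the claim. Hence $F\in k[\by]$.
\end{proof}

\subsection{}
We put the pieces together.

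\begin{proof}[Proof of parts \textup{(1)} and \textup{(2)} of Main Theorem]
By Proposition~\ref{polynomial} and Lemma~\ref{generators}, the non-constant semi-invariants generate the same ideal as $\by'$. By Proposition~\ref{regular} this is a regular sequence, of length $\#\by-\varphi$. So it is enough to check that $\dim\SI(V)=\mu+n-r$.

Let $G'$ be the common kernel of all characters of $G$. It is connected and has no non-trivial characters, and $\SI(V)=k[V]^{G'}$. Hence $\dim\SI(V)$ is the codimension of a general $G'$-orbit. This codimension is the sum of $\codim Gq=[M_q,N_q]=\mu$ and of the rank of the group of characters which are trivial on the stabilizer of a general $q$.

The stabilizer is connected, and a maximal torus of it acts by scalars on the indecomposable summands of $q$. A character is trivial on the scalars of the identity summands exactly when it has the form $\chi_d$. It is trivial on the remaining scalars exactly when $h_j(d)=0$ for all $j$. So the rank is $n-r$.
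\end{proof}

\section{Application to modules of covariants}\label{sect_free}

\subsection{}
Freeness is now decided by comparing two numbers.

\begin{proof}[Proof of part \textup{(3)} of Main Theorem]
If $\varphi=0$, then $\SI(V)$ is generated by the homogeneous regular sequence $\by=\by'$. This sequence extends to a homogeneous system of parameters of $k[V]$. The ring $k[V]$ is free over the subring generated by that system, hence over $\SI(V)$. Conversely, if $k[V]$ is free over $\SI(V)$, then the map $\by$ is flat. Then $\codim\calZ(V)=\dim\SI(V)$, which means that $\varphi=0$.
\end{proof}

\subsection{}\label{ex_fork}
Forks do occur. Let $\Lambda$ have indecomposable projective modules $P_a$, $P_+$, $P_-$ and $P_b$, with homomorphisms generated by
\[
\alpha_\pm\colon P_a\to P_\pm,\qquad\beta_\pm\colon P_\pm\to P_b,\qquad\gamma\colon P_a\to P_b,
\]
subject to $\beta_+\alpha_+=\beta_-\alpha_-$. This algebra is skew-gentle, hence tame~\cite{GP}. Take $P_1=P_a^m\oplus P_+\oplus P_-$ and $P_0=P_b^m\oplus P_+\oplus P_-$. Then $n=4$, $r=t=1$ and $\mu=m$.

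The modules $X_z$ have dimension one at each vertex, with $\alpha_\pm$ acting by $z$ and with $\beta_\pm$ and $\gamma$ acting by $1$. In the obvious coordinates on $V$,
\[
f_1(p)(z)=\det\begin{pmatrix}R_0+zR_1&u_+&u_-\\zv_+&x_+&0\\zv_-&0&x_-\end{pmatrix},
\]
where $R_0$ and $R_1$ are $m\times m$ matrices, $u_\pm$ are columns, $v_\pm$ are rows and $x_\pm$ are scalars. The fibre at $z=0$ is semi-stable. It contains the direct sum of the simple modules at $+$ and $-$, whose semi-invariants are $x_+$ and $x_-$. So $z=0$ is forked; indeed, the coefficient of $z$ visibly lies in $(x_+,x_-)$. For every $m\geq3$ the set $\calZ(V)$ is thus a complete intersection, while $k[V]$ is not free over $\SI(V)$.

\section{Wild algebras and module varieties}\label{sect_other}

\subsection{}\label{rigid}
In the prehomogeneous case tameness can be dropped. This gives an analogue of the main result of~\cite{RZ1} for all algebras.

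\begin{theo}
Let $\Lambda$ be arbitrary and assume that $h_1,\ldots,h_r$ are rigid. There is a number $N$, depending only on $\Lambda$ and $h_1,\ldots,h_r$, such that the conclusions of Main Theorem hold, with $\mu=\varphi=0$, whenever $m_j\geq N$ for all $j$.
\end{theo}

\begin{proof}
Here $t=0$, the curve $C$ is empty, and \eqref{compat} holds for $i=j$ by rigidity. Tameness then enters only through Lemma~\ref{count}. That lemma is needed only to know that $\{p\mid M_p\notin\calT\}$ and $\{p\mid N_p\notin\calF\}$ have codimension at least $\max(3,n-r)$.

Let $q_j\in V_j$ lie in the open orbit. If $M_p\notin\calT$, then $M_p$ maps onto a non-zero submodule $K$ of some $N_{q_j}$. We have $K\in\calF$ and $h_j(K)=-[K,N_{q_j}]<0$, so $g(K)\leq-m$. These submodules are parameterized by Grassmannians of dimension at most $d=\max_j(\dim N_{q_j})^2$. The incidence count of~\ref{count} shows that the first set has codimension at least $m-d$. The second set is treated dually.
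\end{proof}

\subsection{}\label{ex_tilted}
We close with two examples on module varieties. There the group $\GL(d)$ is reductive, so the ring of semi-invariants of an invariant closed subvariety is a direct summand of its coordinate ring. If the ring of semi-invariants has dimension $s$, then the $s$-th local cohomology of the coordinate ring with support in the zero set does not vanish. By this well-known argument, at least $s$ equations are needed to cut the zero set out of the subvariety.

The first example shows that the theorem of~\cite{Bob2} does not extend to all components of module varieties over tame algebras. Let $\Lambda$ be given by the quiver with arrows $a\to1\to c$, $a\to2\to c$ and $c\to b$, where the two paths from $a$ to $b$ are equal. The projective module $T$ at $a$ is also the injective module at $b$. It has dimension $2$ at $c$ and $1$ elsewhere. The algebra is the one-point extension of a quiver of type $\mathbb D_4$ by its largest indecomposable representation $\rad T$. So it is tilted of type $\widetilde{\mathbb D}_4$, hence tame~\cite[4.9]{Rin}.

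The orbit closure of $T^m$ is an irreducible component. The determinants of the maps $a\to1$, $a\to2$, $1\to b$ and $1\oplus2\to c$ are non-zero semi-invariants on it, with linearly independent weights. So $s\geq4$.

Let $S_a$ be the simple module at $a$. Let $Y$ and $Y'$ be the indecomposable modules with one-dimensional spaces supported on $\{1,2,c\}$ and $\{c,b\}$, respectively. The module $\rad T$ has a dense orbit, so
\[
X=T^{m-1}\oplus S_a\oplus Y\oplus Y'
\]
is a degeneration of $T^m$. We have $[X,X]=(m-1)^2+2(m-1)+4=m^2+3$, so the orbit of $X$ has codimension $3$ in the component.

Suppose that $X$ is $\theta$-semi-stable in the sense of King~\cite{Kin}. Then so are its summands. From $S_a$ we get $\theta_a=0$, and from $Y'$ we get $\theta_c=-\theta_b\geq0$. The submodules of $Y$ then give $\theta_c=0$ and $\theta_1=\theta_2=0$. Hence $\theta=0$, and all non-constant semi-invariants vanish at $X$. For every $m\geq1$, the zero set therefore has codimension at most $3$ in the component and needs at least $4$ equations.

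\subsection{}
The second example shows that, for quivers, tameness of the dimension vector cannot replace tameness of the algebra. Take the wild quiver $3\to2\rightrightarrows1$, with arrows $\gamma$, $\alpha$ and $\beta$. Take the multiple $(d_1,d_2,d_3)=(m,2m,m)$ of an isotropic Schur root.

Let $\omega$ be the $2m\times2m$ matrix with block rows $\alpha$ and $\beta$. Then $\det\omega$ and the $m+1$ coefficients of $\det(\alpha\gamma+z\beta\gamma)$ are algebraically independent semi-invariants, so $s\geq m+2$. The representations with $\gamma$ injective and $\omega\gamma$ not injective form a non-empty set of codimension at most $m+1$. Each of them has subrepresentations of dimension vectors $(m,0,0)$, $(m,m,0)$, $(m,2m,0)$ and $(0,1,1)$, so it is $\theta$-semi-stable only for $\theta=0$. Hence the zero set is not a complete intersection for any $m\geq1$.

\end{document}
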